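\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[cm,headings]{fullpage}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rA}{\mathsf{A}}
\newcommand{\rD}{\mathsf{D}}
\newcommand{\rE}{\mathsf{E}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\title{Maximum $3$-distance sets in Euclidean spaces of dimension five, six, and seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A $3$-distance set is a subset of $\R^d$ in which exactly three distances occur between distinct points. The largest size of such a set was determined for $d=4$ by Sz\"oll\H{o}si and \"Osterg\aa rd. We combine reduction modulo primes with a compression argument in root lattices to prove that the largest $3$-distance sets in $\R^5$, $\R^6$, and $\R^7$ have $24$, $40$, and $65$ points, respectively.
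\end{abstract}
\maketitle

\section{Introduction}
Let $\R^d$ carry the standard inner product $\ip{.,.}$. A set $\X\subset\R^d$ is an $s$-distance set if exactly $s$ distances occur between its distinct points. We write $g_s(d)$ for the largest size of a subset of $\R^d$ with at most $s$ distances. The general upper bound is $g_s(d)\leq\binom{d+s}{s}$, see \cite{BBS}, \cite{Blok}.

The values $g_2(d)$ for $d\leq 8$ can be found in \cite{L}. For three distances, Erd\H{o}s and Fishburn \cite{EF} proved that $g_3(2)=7$, the only extremal sets being the regular heptagon and the regular hexagon with its center. Shinohara \cite{Sh} proved that $g_3(3)=12$. The main theorem of Sz\"oll\H{o}si and \"Osterg\aa rd \cite{SO}, obtained by an exhaustive computation, states that $g_3(4)=16$ with a unique extremal set. They also found sets of $24$, $40$, and $65$ points in the next three dimensions, and named $\R^5$ as a case for future work. In these dimensions the general upper bounds are $56$, $84$, and $120$. Even for spherical sets the best bounds known to us are $39$, $56$, and $84$, see \cite{MN}, \cite{LY}.

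In this paper we prove that
\[g_3(5)=24,\qquad g_3(6)=40,\qquad g_3(7)=65\]
(Theorem~\ref{main}). The proof has two parts. We show that the squared distances of a sufficiently large set are in the ratio $1:2:3$ (Propositions~\ref{rational} and~\ref{irrational}), and we find the largest size of a set with this ratio (Theorem~\ref{lattice}). The difficulty in the first part is that the usual integrality theorem \cite{LRS}, \cite{N} does not apply to sets this small. The proofs need no computer, but they use the known values in Table~\ref{tab}, some of which were found by computer.

The paper is organized as follows. Section~2 gives coordinates for sets attaining the bounds. Section~3 treats sets lying in even lattices, and Section~4 reduces the general problem to that case.

\begin{table}[htbp]
\begin{tabular}{lccccccc}
\hline
$d$ & 1 & 2 & 3 & 4 & 5 & 6 & 7\\
\hline
$g_2(d)$ & 3 & 5 & 6 & 10 & 16 & 27 & 29\\
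$g_3(d)$, earlier results & 4 & 7 & 12 & 16 & 24--56 & 40--84 & 65--120\\
$g_3(d)$, this paper & & & & & 24 & 40 & 65\\
\hline
\end{tabular}
\caption{Sizes of maximum $2$- and $3$-distance sets in $\R^d$}
\label{tab}
\end{table}

\section{Constructions of $3$-distance sets}
From now on \emph{distance means squared distance}, and the norm of $x$ is $|x|^2$. The roots of an even lattice are its vectors of norm $2$. For standard facts on the root lattices $\rA_r$, $\rD_r$, $\rE_r$ we refer to \cite{CS}. We use the following translates of root lattices.
\begin{itemize}
\item For $\rD_r$, the vectors of $\Z^r$ with odd coordinate sum. The roots are $\pm e_i\pm e_j$.
\item For $\rE_6$, let $\eps_1,\eps_2,\eps_3\in\R^2$ satisfy $\ip{\eps_i,\eps_j}=\delta_{ij}-1/3$. Take the triples of integer combinations of the $\eps_i$ whose three coefficient sums are $(1,0,0)$, $(2,1,1)$, or $(0,2,2)$ modulo $3$. The roots are $\pm(\eps_i,\eps_j,\eps_k)$ and the vectors $\eps_i-\eps_j$ placed in one component. Put $P_{ijk}:=(-\eps_i,\eps_j,\eps_k)$.
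\item For $\rE_7$, the vectors of $\Z^8$ with coordinate sum $3$ modulo $4$, taken modulo the all-ones vector, with norm $\sum x_i^2-(\sum x_i)^2/8$. The roots are $e_i-e_j$ and the characteristic vectors of $4$-sets. For $i<j<k$ put $T_{ijk}:=e_i+e_j+e_k$ and $U_{ijk}:=e_i-e_j-e_k$.
\end{itemize}
The following lower bounds are those of \cite[Table~1]{SO}. We give explicit sets for completeness.

\begin{lemma}\label{lower}
We have $g_3(5)\geq24$, $g_3(6)\geq40$, and $g_3(7)\geq65$.
\end{lemma}
\begin{proof}
Distances in the above translates are even, so it suffices to keep them below $8$.

For $\rD_5$ take the $10$ points $\pm e_i$ and the $14$ points $e_i+e_j\pm e_k$ with $i<j\leq3$ and $j<k\leq5$. The latter have nonnegative inner products (compare \cite{FK}).

For $\rE_6$ take the $39$ points $(\eps_i,0,0)$, $(0,-\eps_j,-\eps_k)$, $P_{ijk}$. Each component contributes at most $8/3$ to a distance, and never all three contribute this much. The further point $(-2\eps_3,0,0)$ is at distance at most $6$ from all of them.

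For $\rE_7$ take the $8$ points $-e_i$, the $35$ points $T_{ijk}$ with $k\leq7$, the $21$ points $U_{ij8}$, and $T_{128}$. Only a $T$-point and a $U$-point could be too far apart. This happens for $U_{ij8}$ exactly when the index set of the $T$-point contains $j$ and $8$ but not $i$, which is never the case here.
\end{proof}

\section{$3$-distance sets in even lattices}
In this section all distances belong to $\{2,4,6\}$. We say that two points conflict if their distance is at least $8$.

\subsection{Compression}
We apply the classical two-point symmetrization to the affine Weyl group. For compressions in diametric problems see \cite{BL}.

\begin{lemma}\label{compress}
Let $L$ be a translate of a root lattice, and let $c$ be a point of its affine hull with $\ip{x-c,\alpha}\notin\Z$ for all $x\in L$ and all roots $\alpha$. Every $\X\subset L$ with distances at most $6$ can be replaced, without changing its size or increasing its diameter, by a subset of $L$ such that for all $x\in\X$ and all roots $\alpha$
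\[\textup{(a)}\ \ \ip{x-c,\alpha}>1\ \text{ implies }\ x-\alpha\in\X,\qquad\qquad \textup{(b)}\ \ |\ip{x-c,\alpha}|<2.\]
\end{lemma}
\begin{proof}
Among the subsets of this size and no larger diameter, choose one minimizing $\sum|x-c|^2$. Suppose that $x\in\X$ and $\ip{x-c,\alpha}>k$ for a positive integer $k$, but $x-k\alpha\notin\X$. The reflection $\rho$ exchanging these two points preserves $L$. Replace by $\rho y$ every $y\in\X$ which the mirror separates from $c$ and for which $\rho y\notin\X$. This decreases the sum. If $y$ is moved and $z$ is not, then either $|\rho y-z|\leq|y-z|$, or $\rho z\in\X$ and $|\rho y-z|=|y-\rho z|$. So the diameter does not grow, a contradiction. The case $k=1$ gives (a). The case $k=2$ gives (b), since $x$ and $x-2\alpha$ conflict.
\end{proof}

We call such a set compressed. For reducible root lattices we take $L$ to be the lattice itself and $c$ close to $0$. A nonzero lattice vector has inner product at least $2$ with some root. Hence, by (a), a compressed set is closed under replacing any irreducible component of a point by $0$.

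\begin{rem}
In rank $r$ the points satisfying (b) are the $2^r$ points which appear in Peterson's enumeration of abelian ideals, see \cite{Ko}. We list them directly when we need them. Matchings of distant pairs, as used below, also appear in \cite{AN}.
\end{rem}

\subsection{Irreducible root lattices}
\begin{lemma}\label{typeA}
A set with distances at most $6$ has at most $23$ points in $\rA_5$, and at most $39$ points in $\rA_6$.
\end{lemma}
\begin{proof}
Represent $\rA_4$ by the vectors of $\Z^5$ with sum $2$, and take $c_1>\dots>c_5>c_1-1$. Condition (b) says that
\begin{equation}\label{order}
-1\leq x_i-x_j\leq 2\quad\text{for }i<j.
\end{equation}
This leaves $2e_1$, the ten points $e_i+e_j$, and the five points $e_i+e_j+e_k-e_l$ with $i<j<k<l$. The point $e_i+e_j+e_k-e_5$ conflicts with $e_m+e_5$, where $m$ is the missing index. So a set in $\rA_4$ has at most $12$ points.

Now let $\X\subset\rA_r\subset\Z^{r+1}$. If each coordinate takes at most two consecutive values, then $|\X|\leq20$ for $r=5$ and $|\X|\leq35$ for $r=6$. Otherwise some coordinate cuts $\X$ into three consecutive layers with nonempty outer layers $\X_+,\X_-$. The middle layer lies in a translate of $\rA_{r-1}$. A difference of points in the outer layers has entry $2$ in this coordinate and two entries $-1$. Hence $|\X_+|+|\X_-|-1\leq|\X_+-\X_-|\leq\binom r2$. This gives the bounds $12+11$ and $23+16$.
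\end{proof}

\begin{lemma}\label{typeD}
A set with distances at most $6$ has at most $24$, $36$, $64$ points in $\rD_5$, $\rD_6$, $\rD_7$, respectively. A set with distances at most $4$ has at most $16$ points in $\rD_6$.
\end{lemma}
\begin{proof}
Compress $\X$ with $1/2>c_1>\dots>c_r>0$. Condition (b) reads $|x_i-c_i|+|x_j-c_j|<2$. As the coordinate sum is odd, all entries are $0$ or $\pm1$, and only the last nonzero entry can be $-1$. By (a) we may delete any two nonzero entries, and we may replace a pair of entries $(-1,0)$ by $(0,1)$.

If no coordinate takes both values $\pm1$, then $\X$ lies in a parity class of a cube, and $|\X|\leq2^{r-1}$. Otherwise $\pm e_k\in\X$ for some $k$, and then every $e_j$ is in $\X$. Let $\tau\geq1$ be the number of points $-e_j$ in $\X$. A point of weight more than $3$ avoids conflict with these points and with the $e_j$ only if it is a $0/1$-vector of weight $5$ vanishing in those $\tau$ positions. So at most $r+\tau+\binom{r-\tau}{5}\leq2r$ points have weight different from $3$.

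Consider the points of weight $3$ whose last nonzero entry is in position $j+1$. According to the sign of this entry, their first two positions form two graphs on $j$ vertices, and every edge of one graph meets every edge of the other. For $j\geq4$ the disjointness relation on pairs is regular of positive degree, so by Hall's theorem the two graphs have at most $\binom j2$ edges in total. For $j=2,\dots,6$ we thus get at most $2,6,6,10,15$ points. Adding $2r$ gives $24$, $36$, $53$ for $r=5,6,7$.

Finally let $r=6$ and let the distances be at most $4$. A parity class of the cube consists of $16$ pairs at distance $6$. In the other case $\X$ has at most $12$ points of weight $1$. Its other points are characteristic vectors of triples which avoid $k$ and pairwise share two elements, and there are at most $4$ of these.
\end{proof}

\begin{lemma}\label{typeE6}
A set with distances at most $6$ has at most $40$ points in $\rE_6$.
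\end{lemma}
\begin{proof}
Take $c$ close to $0$, with decreasing coefficients in each component. By \eqref{order}, each component of a point of a compressed set is one of $0$, $\eps_a-\eps_b$ $(a<b)$, $\eps_i$, $-2\eps_3$, $-\eps_i$, $2\eps_1$. For the remaining roots, (b) says that $-4/3\leq\ip{x,(\eps_i,\eps_j,\eps_k)}\leq5/3$ for all $i,j,k$. This leaves the $40$ points of Lemma~\ref{lower} and the $24$ points
\[Q_{iab}:=(\eps_i,\eps_a-\eps_b,0),\quad Q'_{iab}:=(\eps_i,0,\eps_a-\eps_b),\quad B_k:=(0,2\eps_1,-\eps_k),\quad B'_j:=(0,-\eps_j,2\eps_1),\]
where $a<b$. The point $P_{ijk}$ conflicts with $Q_{iab}$ if $j=b$, with $Q'_{iab}$ if $k=b$, with $B_k$ if $j\neq1$, and with $B'_j$ if $k\neq1$. Match the nine pairs
\[\begin{array}{ccccccccc}
Q_{112}&Q'_{212}&Q'_{323}&B_1&B_2&B_3&B'_1&B'_2&B'_3\\
P_{122}&P_{222}&P_{333}&P_{121}&P_{322}&P_{133}&P_{212}&P_{323}&P_{233}
\end{array}\]
and match the remaining $Q_{iab}$ with $P_{iba}$ and the remaining $Q'_{iab}$ with $P_{iab}$. These are $24$ disjoint conflicting pairs among $64$ points.
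\end{proof}

\begin{lemma}\label{typeE7}
A set with distances at most $6$ has at most $65$ points in $\rE_7$, and hence also in $\rA_7\subset\rE_7$.
\end{lemma}
\begin{proof}
Compress $\X$ with $c$ close to $0$ and $c_1>\dots>c_8$. Condition (b) gives \eqref{order}, and says that the four largest entries exceed the four smallest by at most $3$ in total. If a median entry is normalized to $0$, the latter means $\sum|x_i|\leq3$. This leaves the points $-e_i$, $T_{ijk}$, $U_{ijk}$, $w_j:=2e_1+e_j$ $(j\geq2)$, and $w':=e_1+2e_2$. Note that $T_{ijk}$ conflicts with $U_{lmp}$ whenever $\{i,j,k\}$ contains $m$ and $p$ but not $l$.

Suppose that $\X$ contains two points $w_j$. By (a) it contains $w_2$ and $w_3$. Subtracting characteristic vectors of $4$-sets, we see that it contains every $U_{1jk}$ with $(j,k)\neq(2,3)$. These points exclude all $T_{ijk}$ with $i\geq2$. They also exclude all $U_{ijk}$ with $i\geq2$, because $U_{ijk}$ conflicts with $e_1-e_i-e_l$ for $l\notin\{1,i,j,k\}$. So $|\X|\leq16+42$.

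Otherwise, since $w_j$ conflicts with $-e_1$ and $w'$ conflicts with $-e_2$, it suffices to show that $\X$ has at most $57$ points $T_{ijk}$, $U_{ijk}$. Let $n_{jk}$ be the number of these with last indices $j,k$. If both types occur among them, then $n_{jk}=2$. Hence $n_{jk}\leq j-1$, except that $n_{2k}$ may be $2$ when $k\in\Delta:=\{l\colon U_{12l}\in\X\}$. As $\sum_{j<k}(j-1)=56$, we are done if $|\Delta|\leq1$.

Let $2\leq|\Delta|\leq6$. If a pair $\{j,k\}\subset\{4,\dots,8\}$ meets $\Delta$ but does not contain it, then neither $T_{2jk}$ nor $U_{2jk}$ is in $\X$, and so $n_{jk}\leq j-2$. There are at least $4$ such pairs if $|\Delta|=2$, and at least $7$ if $|\Delta|\geq3$. Thus $\sum n_{jk}\leq56$.
\end{proof}

\subsection{Results}
Let $\X\subset\R^d$ be any finite set with centroid $0$, let $\Sigma$ be the mean of $xx^T$, and let $t:=\tr\Sigma$. For independent uniform $x,y\in\X$, the three terms of $|x-y|^2=|x|^2+|y|^2-2\ip{x,y}$ are uncorrelated. Hence the distance has mean $2t$, and
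\begin{equation}\label{variance}
\operatorname{Var}|x-y|^2\geq4\tr\Sigma^2\geq(2t)^2/d.
\end{equation}

\begin{theorem}\label{lattice}
A subset of $\R^d$ with distances in $\{2,4,6\}$ has at most $24$, $40$, $65$ points for $d=5,6,7$, respectively.
\end{theorem}
\begin{proof}
We treat the dimensions in increasing order. Suppose that $\X$ has $n=25,41,66$ points, respectively, and centroid $0$. It lies in a translate of an even lattice $\Lambda$ of rank $d$. Let $Q\subset\Lambda$ be the sublattice generated by the roots. For the $j$th component of $Q$, let $h_j$ be its Coxeter number, and let $t_j$ be the mean norm of the projection of $\X$ onto its span.

Let $v$ be the average number of points at distance $2$ from a point of $\X$. If $y=x+\alpha$ for a root $\alpha$, then $\ip{x,\alpha}^2+\ip{y,\alpha}^2\geq2$. At most one of $x\pm\alpha$ lies in $\X$. Therefore $nv\leq\sum_x\sum_{\alpha>0}\ip{x,\alpha}^2=n\sum h_jt_j$. The mean of $(|x-y|^2-4)(|x-y|^2-6)/4$ is $(6+2v)/n$, so \eqref{variance} gives
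\begin{equation}\label{coxeter}
n\big((t-2)(t-3)+\tr\Sigma^2\big)\leq6+2\textstyle\sum h_jt_j.
\end{equation}
Observe that an inequality $n((t-2)(t-3)+t^2/d)\leq\gamma+2ht$ has no real solution if
\begin{equation}\label{disc}
(5n+2h)^2<4n(1+1/d)(6n-\gamma).
\end{equation}
This holds for $\gamma=6$ and $h=3,4,6$, respectively. So some $h_j$ is larger than this value. The corresponding component has rank at least $d-2$, and for $d=7$ it is not $\rA_5$.

Suppose that $Q$ has rank $r=d-2$. Then it is irreducible, and $h_1\leq h_0:=4,6,8$, respectively. With $z:=t_1-rt/d$ we have $\tr\Sigma^2\geq t_1^2/r+(t-t_1)^2/2=t^2/d+dz^2/(2r)$. Also $2h_0z-ndz^2/(2r)\leq2h_0^2r/(nd)<1.4$. But \eqref{disc} holds for $\gamma=7.4$ and $h=h_0r/d$, which contradicts \eqref{coxeter}. So $Q$ has rank at least $d-1$.

For an irreducible root lattice of rank $r$, each coset in the dual lattice contains a vector of norm at most $(r+1)/4$; for $\rD_5$ the bound is $5/4$. So each coset of $Q$ in its dual contains a vector of norm less than $4$, and hence $\Lambda\cap\R Q=Q$. If $Q$ has rank $d-1$, the same bounds give $\Lambda=Q+\Z(w+\nu)$ with $w\in\R Q$, $|w|^2\leq7/4$, and $\nu\perp Q$. Since $w+\nu$ is not a root, $|\nu|^2>2$, so $\X$ lies in two consecutive layers parallel to $Q$. Shorten $\nu$ until $w+\nu$ has norm $2$. The distances between the layers decrease and remain even and positive. We may therefore assume that $\Lambda=Q$ is a root lattice of rank $d$ with a component of rank at least $d-2$.

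The irreducible case is covered by Lemmas~\ref{typeA}--\ref{typeE7}. Otherwise $\Lambda=Q'\oplus\rA_1$ or $\Lambda=Q'\oplus\rA_2$, and we compress $\X$.

In the first case $\X$ has two layers, with projections $\X_1\subset\X_0\subset Q'$, and all distances between $\X_1$ and $\X_0$ are at most $4$. We have $|\X_0|\leq16,24,40$, and $|\X_1|\leq g:=g_2(d-1)=10,16,27$. If $|\X_1|\leq g-2$, then $n\leq24,38,65$. If $|\X_1|=g-1$, then all distances in $\X_0\setminus\X_1$ equal $6$, so $n\leq2g-2+d=23,36,59$. If $|\X_1|=g$, then $\X_0=\X_1$ and $n=2g$.

In the second case the $\rA_2$-component is $0$ or a positive root. The fiber over $0$ has at most $12,16,24$ points. It contains the other three fibers, so these have distances at most $4$. The two simple roots are at distance $6$, so if both of their fibers are nonempty, then each is a single point. Thus the three fibers have at most $2g_2(d-2)$ points in total, and $n\leq24,36,56$.
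\end{proof}

We will also need a bound for two distances. For root lattices in that setting see also \cite{Bu}.

\begin{lemma}\label{modtwo}
Let $Q$ be a root lattice of rank at most $10$ whose Gram matrix has rank at most $5$ modulo $2$. Then a subset of $Q$ with distances at most $4$ has at most $23$ points.
\end{lemma}
\begin{proof}
Apart from components $\rA_1$, the lattice has either one component $\rA_4,\rA_5,\rD_5,\rD_6$, or at most two components $\rA_2,\rA_3,\rD_4$. Compress the set. If no point has two nonzero components, then Table~\ref{tab} and Lemma~\ref{typeD} give at most $1+\rank Q+10\leq21$ points. Otherwise the set lies in the sum of two components, since the use of a third would produce a distance at least $6$.

Let $\X_1,\X_2$ be the two projections, and let $u_i$ points of $\X_i$ have more than one preimage. Each such point is at distance $2$ from all other points of $\X_i$. The size of the set is at most $u_1u_2+(|\X_1|-u_1)+(|\X_2|-u_2)$. If the second component is $\rA_1$, the size is $|\X_1|+u_1\leq16+7$. If neither component is $\rA_1$, then $|\X_i|\leq10$ and $u_i\leq4$, and $u_i=4$ forces $|\X_i|\leq6$. The size is again at most $23$.
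\end{proof}

\section{General $3$-distance sets}
Throughout Sections~4.1--4.4 we let $(d,n)$ be $(5,25)$, $(6,40)$, or $(7,65)$, and we let $\X\subset\R^d$ be an $n$-point $3$-distance set. Its distances are $a_1,a_2,a_3$, in no particular order.

\subsection{The distance graphs}
Let $A_i$ be the adjacency matrix of the graph of pairs at distance $a_i$, and let $v_i$ be its average degree. Put $D:=\sum a_iA_i$, and let $J$ be the all-ones matrix. Let $W_k\subset\R^\X$ be the space of functions orthogonal to all polynomials of degree at most $k$.

For a matrix $M$ we denote by $\widetilde M$ its restriction to $W_0$ followed by the orthogonal projection onto $W_0$. We fix $o\in\X$ and put $M^\circ:=[M_{xy}-M_{xo}-M_{oy}+M_{oo}]_{x,y\neq o}$. Thus $-D^\circ/2$ is the Gram matrix of the vectors $x-o$, and $-\widetilde D$ is positive semidefinite of rank at most $d$, with kernel $W_1$.

Following \cite{LRS}, \cite{N}, put $K_i:=\prod_{j\neq i}a_j/(a_j-a_i)$, so that $\sum K_i=1$. Applying the polynomial $\prod_{j\neq i}(z-a_j)/(a_i-a_j)$ to the entries of $D$ gives $A_i+K_iI$. Let $c_i$ be its leading coefficient, let $D^{(2)}$ be the entrywise square of $D$, and put $\mu_f:=\sum f(x)xx^T$. Expanding $|x-y|^4$ shows that for $f\in W_1$
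\begin{equation}\label{form}
f^T(A_i+K_iI)f=c_if^TD^{(2)}f,\qquad f^TD^{(2)}f=4\tr\mu_f^2+2(\tr\mu_f)^2.
\end{equation}
In particular $A_i=-K_iI$ as quadratic forms on $W_2$, and $\dim W_2\geq n-\binom{d+2}2=4,12,29$.

\begin{lemma}\label{trace}
If $A_i=-\kappa_iI$ for $i=1,2,3$ as quadratic forms on a space of dimension $r$, where $0<r<n$, then $(\sum|\kappa_i|)^2\leq(n-1)(n-r)/r$. In particular $\sum|K_i|\leq\sqrt{126}$.
\end{lemma}
\begin{proof}
For suitable signs, $S:=\sum\pm A_i$ has $r$ eigenvalues which are at least $\sum|\kappa_i|$. Let $s$ be their sum. Since $\tr S=0$, we have $n(n-1)=\tr S^2\geq s^2/r+s^2/(n-r)$.
\end{proof}

\begin{lemma}\label{pencil}
Let $b\in\mathbb{C}^3$ not be a multiple of $a$, and suppose that $B:=\sum b_iA_i$ satisfies $\rank\widetilde B\leq d+1$. Then $d=5$. Moreover, there is a permutation $\kappa$ of $(1,1,-1)$ or $(0,2,-1)$ with $\sum\kappa_ia_i=\sum\kappa_ib_i=0$. The space $V:=\ker\widetilde D\cap\ker\widetilde B$ is defined over $\mathbb{Q}$, the form $D^{(2)}$ equals $-(\sum\kappa_ia_i^2)I\neq0$ on $V$, and $f\mapsto\mu_f$ is injective on $V$.
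\end{lemma}
\begin{proof}
We have $\dim V\geq n-2d-2>(n-1)/2$. As $\sum\widetilde A_i=-I$, the vectors $a$, $b$, $(1,1,1)$ are independent. Define $\kappa$ by $\sum\kappa_ia_i=\sum\kappa_ib_i=0$ and $\sum\kappa_i=1$. Then $V$ is the joint eigenspace on which $\widetilde A_i=-\kappa_iI$. Because of its multiplicity, the eigenvalue $-\kappa_i$ of the rational operator $\widetilde A_i$ is rational. As $A_i+\kappa_iI$ maps $V$ into the constants, $-\kappa_i$ is also an eigenvalue of $A_i$, and so it is an integer.

By Lemma~\ref{trace} the odd number $\sum|\kappa_i|$ is less than $5$, and it is not $1$. This gives the two possibilities for $\kappa$. In the stated orders $-\sum\kappa_ia_i^2$ equals $2a_1a_2$ and $2a_2^2$. So $\mu$ is injective on $V$ by \eqref{form}. Hence $n-2d-2\leq\binom{d+1}2$, which fails for $d=6,7$.
\end{proof}

\subsection{Reduction modulo a prime}
Kupavskii and Weltge \cite{KW} bounded the size of a real $0/1$-matrix in terms of its rank. We need a version over finite fields. We follow their count, but start from a closest pair of columns, as in \cite{KL}.

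\begin{lemma}\label{sign}
Let $M$ be a $\pm1$-matrix of rank $r$ over a field of odd characteristic, in which no two rows and no two columns agree up to sign. Then $M$ has at most $r2^{r-1}$ entries.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. Choose two columns $b,b'$, and their signs, so that the set $R_1$ of rows where they differ is as small as possible. The set $R_0$ of the other rows has $|R_0|\geq|R_1|$. Change the signs of rows so that $b$ is the all-ones vector.

By minimality, two columns which agree on $R_0$ are opposite on $R_1$. So agreement on $R_0$ up to sign divides the columns into $p$ pairs and $q$ single columns. Keeping the rows $R_0$ and one column from each class gives a matrix $M_0$ which satisfies the hypothesis. Its rank is at most $r-1$, because $b-b'$ vanishes on $R_0$. If the rank is at most $r-2$, then $M$ has at most $4(r-2)2^{r-3}$ entries.

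Otherwise only the multiples of $b-b'$ in the column space vanish on $R_0$. So each of the $2p$ paired columns is constant on $R_1$, and we may take this constant to be $1$. An affine space of dimension $j$ contains at most $2^j$ sign vectors. If the rows $R_1$ have rank $j$, it follows that $|R_1|\leq2^{j-1}$ and $2p\leq2^{r-j}$. Hence
\[(|R_0|+|R_1|)(2p+q)\leq2|R_0|(p+q)+2p|R_1|\leq(r-1)2^{r-1}+2^{r-1}.\qedhere\]
\end{proof}

Suppose now that the $a_i$ lie in a number field, and that each is congruent to $0$ or $1$ modulo a prime $\pp$ above $3$. Call two points twins if their rows of $D$ agree modulo $\pp$. Let $d'$ be the rank of $D^\circ$ modulo $\pp$.

\begin{lemma}\label{classes}
There are at most $\beta(d')$ twin classes, where $\beta(1),\dots,\beta(7)=3,5,8,13,21,32,48$.
\end{lemma}
\begin{proof}
Modulo $\pp$ we can write $D_{xy}=\ip{x-y,x-y}$ with vectors in a quadratic space of dimension $d'$. Each column of the sign matrix $J-2D$ is the sum of an affine function of the row $z$ and $-2\ip{z,z}$, so the rank is at most $d'+2$. If two columns are opposite, then $\ip{z,z}$ is itself affine on $\X$. In that case we append a column and a row of ones, and the rank is still at most $d'+2$. In either case distinct classes give rows and columns which differ up to sign. By Lemma~\ref{sign} their number is at most $\sqrt{(d'+2)2^{d'+1}}$.
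\end{proof}

\begin{lemma}\label{three}
The distances are not of the form $u,1,1+u$ with $u\equiv0$ modulo a prime $\pp$ above $3$.
\end{lemma}
\begin{proof}
Suppose that they are, and put $e:=d-d'\leq d-1$. Let $\Lambda$ be the module generated by $\X-\X$ over the local ring at $\pp$. The radical of $\Lambda/\pp\Lambda$ has dimension at most $e$. If $x$ and $x+\alpha$ are distinct twins, then $|\alpha|^2=u$, and their distances from any point differ by $0$ or $\pm u$. Thus
\begin{equation}\label{twin}
2\ip{z-x,\alpha}/u\in\{0,1,2\}\quad\text{for all }z\in\X.
\end{equation}
So the twin differences are roots for the form $2\ip{.,.}/u$, they pair integrally with $\Lambda$ under this form, and they lie in the radical. The root lattice they generate therefore has a Gram matrix of rank at most $e$ modulo $3$.

A class of size $s$ generates $\rA_{s-1}$, whose Gram matrix has rank $s-2$ modulo $3$ if $3\mid s$, and rank $s-1$ otherwise. So for $e=0,\dots,6$ the classes have size at most $1,3,3,4,6,6,7$. If $e\neq1$, Lemma~\ref{classes} gives $n\leq24,39,63$ for $d=5,6,7$.

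If $e=1$, then no two roots are orthogonal, and the root lattice is $\rA_1$ or $\rA_2$. Hence the distances between two nontrivial classes are not all equal, and so they are $1$ modulo $\pp$. If there are $j$ such classes, then $d'\geq j-2$, so $j\leq d+1$. For a fixed root $\alpha$, every class of size $3$ contains a pair $x,x+\alpha$. For two such pairs \eqref{twin} gives $y-x\perp\alpha$. Then both $|y-x|^2$ and $|y-x|^2+u$ lie in $\{1,1+u\}$. So these points $x$ form a regular simplex in a hyperplane, and there are at most $d$ of them. Altogether $n\leq\beta(d-1)+2d+1=24,34,47$.
\end{proof}

The Schl\"afli graph is formed by the $27$ minimal vectors of a nontrivial coset of $\rE_6$ in its dual. They have norm $4/3$, their inner product is $1/3$ if they are adjacent and $-2/3$ otherwise, and $\sum xx^T=6I$. The complement is the unique strongly regular graph with parameters $(27,10,1,5)$. For these facts, and for two-graphs and quadrics, see \cite{BM}. Two-distance sets of $27$ points exist in $\F_3^5$, see \cite{SY}, so the exception in the next lemma cannot be avoided.

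\begin{lemma}\label{schlafli}
Let $p$ be an odd prime, let $a\neq b$ be nonzero elements of $\F_p$, and let $A$ be the adjacency matrix of a graph on $25$ vertices. Suppose that $M:=aA+b(J-I-A)$ has $\rank M^\circ\leq5$. Then the graph or its complement is an induced subgraph of the Schl\"afli graph.
\end{lemma}
\begin{proof}
The matrix $((a+b)J-2M)/(b-a)$ has off-diagonal entries $\pm1$ and a constant diagonal $\lambda$ with $c:=\lambda^2-1\neq0$. Its entries can be written as $\ip{z_x,z_y}+s_x+s_y$, with $z_x$ in a nondegenerate space of dimension $5$. Add a hyperbolic plane with isotropic basis $e,e'$, where $\ip{e,e'}=1$, to get a space $U$ of dimension $7$. Identify the vertex $x$ with $z_x+s_xe+e'$. Then
\[\ip{x,x}=\lambda,\qquad\ip{x,y}=\pm1,\qquad\ip{x,e}=1,\qquad\ip{e,e}=0.\]
Write $u^2$ for the operator $z\mapsto\ip{u,z}u$. On the $28$-dimensional space of self-adjoint operators, with the trace form, define
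\[H(h):=c^{-1}\sum_x\ip{hx,x}x^2-\ip{he,e}e^2-h-\tfrac12(\tr h)I.\]
The $4$-linear form on $U$ associated with $H$ is symmetric, so it defines a functional on $\operatorname{Sym}^4U$. Its graded Gorenstein quotient algebra has Hilbert function $(1,h_1,h_2,h_1,1)$. Here $h_2=\rank H$, and all operators in the image of $H$ vanish on a common subspace of codimension $h_1$. Macaulay's bound on the growth from degree $2$ to degree $3$ \cite[Theorem~4.2.10]{BH} shows that $h_2\leq4$ implies $h_1\leq5$, and that $h_2\leq2$ implies $h_1\leq2$.

Since $\tr((y^2-e^2)x^2)=c\delta_{xy}$, the $25$ operators $y^2-e^2$ are independent, and $H(y^2-e^2)=-\lambda I/2$. So $h_2\leq4$, and $I$ is not in the image of $H$. Hence $\lambda=0$. Then $H(I)=-9I/2$, which forces $p=3$. As $\tr(Ix^2)=0$ for all $x$, the operator $I$ is independent of the $y^2-e^2$. Thus $h_2\leq2$ and $h_1\leq2$.

Let $O$ consist of $e$ and the $25$ vertices. The $26$ operators $u^2$, $u\in O$, have the nonsingular Gram matrix $J-I$. Their orthogonal complement is spanned by $I$ and an operator $h$ with $\tr h=0$ and $\tr(hh)\neq0$. Put $s:=\sum_{u\in O}u^2$. Then $H(h)=-h$ and $H(e^2)=-s$. So $h$ has two nonzero eigenvalues $\pm\eta$, its image $\Pi$ is a nondegenerate plane, and both $h$ and $s$ vanish on $\Pi^\perp$.

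The projection $u'$ of any $u\in O$ onto $\Pi$ satisfies $\ip{hu',u'}=0$ and $\ip{su',u'}=25=1$. Eigenvectors of $h$ in $\Pi$ are not isotropic. So for one such projection, $u_1:=u'$ and $u_2:=hu'$ form an orthogonal basis of $\Pi$, and $\pm u_1,\pm u_2$ are all the nonzero vectors of $\Pi$ on which the form $\ip{hz,z}$ vanishes. Both $u_1$ and $u_2$ occur as projections up to sign, since $26$ independent squares cannot come from a hyperplane. Now $\tr s=0$ gives $\ip{u_1,u_1}=-\ip{u_2,u_2}$. Adding $u_1\pm u_2$ to $O$, we get $28$ isotropic, pairwise nonorthogonal vectors.

The quadric $Q(6,3)$ has $1120$ planes, with $40$ through each point, so each plane contains exactly one of our $28$ points. A hyperbolic section has $80$ planes, with $8$ through each point, so it contains exactly $10$ of them. If $\ip{u,v}=1$, then $u+v$ and $u-v$ have opposite norms, and $(u\pm v)^\perp$ is hyperbolic for a sign independent of the pair. So $\ip{u,v}\ip{v,w}\ip{w,u}$ takes a certain fixed value for exactly $10$ points $w$. We thus have a regular two-graph, whose descendant at $e$ is strongly regular with parameters $(27,10,1,5)$. It contains the given graph or its complement.
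\end{proof}

\subsection{Rational distances}
\begin{lemma}\label{integral}
If the distances are rational, then the $K_i$ are integers.
\end{lemma}
\begin{proof}
The columns of $A_i+K_iI$ lie in the span of the quadratic polynomials, the functions $|x|^2x_j$, and $|x|^4$. For $d=6,7$ this span has dimension at most $35,44$. So $-K_i$ is a rational eigenvalue of $A_i$, as in \cite{N}.

Let $d=5$. Scale the $a_i$ to coprime integers, and let $\Lambda$ be the lattice generated by $\X-\X$; it has rank $5$. Suppose that $K_1$ has negative $p$-adic valuation $\nu$. We may assume that $\nu(a_2-a_1)>\nu(a_2)=\nu(a_1)$.

First suppose that $\nu(a_3)\neq\nu(a_1)$. One of these two valuations is $0$; let $q$ be the power of $p$ given by the other. In both cases $a_1\equiv a_2\pmod{pq}$. So there are integers $a,b$ with $\nu(a)=0$ and $\nu(b)=\nu(q)$, and an adjacency matrix $C$, such that
\begin{equation}\label{cong}
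D\equiv(a-b)C+b(J-I)\pmod{pq}.
\end{equation}

\emph{Case $q\geq4$.} We have $D^\circ\equiv(a-b)C^\circ-b(I+J)$. An integer vector killed by $D^\circ$ and $C^\circ$ is therefore killed by $I+J$ modulo $p$. So the common kernel has dimension at most $1$. Since $\dim\ker D^\circ=19$, the matrix $C^\circ$ has a nonzero minor of order $18$. This minor is divisible by $q^{13}$, because $(a-b)C^\circ$ is congruent modulo $q$ to a matrix of rank $5$. Up to sign, it equals $2^{-18}$ times the determinant of a $19\times19$ submatrix of $J-2C$ bordered by ones, with $0$ in the corner. Hadamard's inequality gives $q^{13}\leq20^{10}/2^{18}<4^{13}$, a contradiction.

\emph{Case $q=3$.} Lemma~\ref{classes} applies to $D/a$. If $x,y$ are twins, then the affine function $D(\delta_x-\delta_y)/b$ is congruent to $\delta_y-\delta_x$ modulo $3$, where $\delta_x$ is the indicator of $x$. At most $6$ affine functions are independent, so $25\leq\beta(d')+6$. Hence $d'=5$, that is, $\Lambda$ is unimodular at $3$. For distinct twins we then have $x-y\in3\Lambda$, so $9\mid D_{xy}$, contrary to \eqref{cong}. So there are no twins, and $25\leq\beta(5)=21$, a contradiction.

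\emph{Case $q=2$.} No distance is divisible by $4$, so $\X$ injects into the $32$-element group $\Lambda/2\Lambda$. Also, the parity of a distance determines it modulo $4$. Let $x,y,z,w\in\X$ be distinct with $x+y-z-w\in2\Lambda$. Opposite edges of this quadruple have the same parity, so
\[0\equiv|x+y-z-w|^2=D_{xz}+D_{xw}+D_{yz}+D_{yw}-D_{xy}-D_{zw}\equiv2(D_{xz}+D_{yz}-D_{xy})\pmod4.\]
Hence $2\ip{y-x,z-x}$ is even. For fixed $x\neq y$ this conclusion holds for at least $2\cdot25-32=18$ points $z$, counting $x$ and $y$. A linear form on $\Lambda/2\Lambda$ with $18$ zeros vanishes identically. So the three distances in any triangle have an even sum, and some $13$ points have pairwise even distances. On these points $D/2\equiv J-I\pmod2$ has rank $12$, although $\rank D\leq7$.

It remains to treat $\nu(a_3)=\nu(a_1)=0$. Then $a_3\not\equiv a_1\pmod p$, since $J-I$ has rank at least $24$ modulo $p$. So $p$ is odd, and Lemma~\ref{schlafli} applies to $A_3$.

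Suppose that $A_3$ is the Schl\"afli graph with two vertices deleted. The Schl\"afli graph contains $72$ copies of $K_6$, with $16$ through each vertex, and $27$ copies of $K_{2,2,2,2,2}$, with $10$ through each vertex. So a copy of each survives. Scale so that $a_3=2$. The first copy is a regular simplex, of Gram determinant $6$. In the second, the five diagonals are mutually orthogonal, and each lies in the bisecting hyperplanes of the others. It is therefore a regular cross-polytope, whose diagonals have Gram determinant $4^5$. Both determinants belong to bases of the rational space $\mathbb{Q}\Lambda$, but their ratio is not a square.

Suppose finally that $A_3$ is the complementary graph. Put $Y:=I-A_3$, so that $J-Y=A_1+A_2+2A_3$. Then $Y+J/3$ is the Gram matrix of $25$ of the $27$ minimal vectors. If $x,y$ are the other two, the nonzero eigenvalues of $\widetilde Y$ are the six eigenvalues of $6I-xx^T-yy^T-(x+y)(x+y)^T/25$, and these are at least $4$. As $W_1$ has codimension $5$ in $W_0$, some nonzero $f\in W_1$ has $f^TYf\geq4f^Tf$.

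Lemma~\ref{pencil} applies with $b=(1,1,2)$, and gives $\kappa_3=-1$. On $W_1$ we have $Y=(1+K_3)I-c_3D^{(2)}$ as forms. Evaluating on $W_2$ gives $1+K_3\geq0$. Evaluating on $V$ then gives $c_3\geq0$, and evaluating at $f$ gives $K_3\geq3$. If $\kappa=(1,1,-1)$, then $a_3=a_1+a_2$ and $K_3=1$, a contradiction. Otherwise we may take $a=(t,1,2)$. Then $K_3=t/(2-t)\geq3$ gives $1<t<2$, and so $K_1=2/((t-1)(t-2))\leq-8$. As $\sum K_i=1$, this contradicts Lemma~\ref{trace}.
\end{proof}

\begin{proposition}\label{rational}
If the distances are rational, then they are in the ratio $1:2:3$.
\end{proposition}
\begin{proof}
Let $a_1<a_2<a_3$. Then $K_1>1$, $K_3>0$, and $K_2=-k$ with $K_1+K_3=k+1$. These are integers, and $k\leq5$ by Lemma~\ref{trace}. By their definition, $-K_1K_2K_3$ is a square. If $K_3\geq2$, this product is $12$, $24$, $40$, or $45$. So $K_3=1$ and $K_1=k$, which means that $a$ is proportional to $(k-1,k+1,2k)$. For $k=2,4,5$ we get $(1,3,4)$, $(3,5,8)$, $(2,3,5)$, and Lemma~\ref{three} excludes all three.
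\end{proof}

\subsection{Irrational distances}
\begin{proposition}\label{irrational}
The ratios of the distances are rational.
\end{proposition}
\begin{proof}
Suppose not, and scale one distance to $1$. Some embedding $\sigma$ of $\mathbb{Q}(a_1,a_2,a_3)$ into $\mathbb{C}$ moves $a$, and $\rank\widetilde D^\sigma=\rank\widetilde D$. By Lemma~\ref{pencil} we have $d=5$, and after relabeling and rescaling
\[a=(t,1,2)\qquad\text{or}\qquad a=(k-1,k+1,2k),\]
with $t>0$ or $k>1$ irrational. The space $V$ is the same for all embeddings $\sigma$ moving this parameter, and $14\leq\dim V\leq15$.

\emph{Step 1: every conjugate is a Euclidean configuration.} Write $D^\sigma=D+\tau B$, where $B$ is real and $\tau$ is the change of the parameter. Suppose that $\tau\notin\R$ and $\widetilde D^\sigma f=0$. Then $f^*\widetilde Df=0$, and so $\widetilde Df=0$ by semidefiniteness. This would give $\dim V=19$. So $\sigma$ is real, and in particular the parameter is algebraic.

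Thus $D^\sigma$ is the distance matrix of points in a real quadratic space of signature $(r,5-r)$. The second formula of \eqref{form} remains valid there, with $\mu_f$ a self-adjoint operator. Its right-hand side is a form of signature $(15-r(5-r),r(5-r))$. It is definite on the image of $V$, because the conjugate of $D^{(2)}$ is a nonzero scalar on $V$. As $\dim V\geq14$, we get $r(5-r)=0$. So the $a_i^\sigma$ have a common sign, and their absolute values are the distances of a $25$-point set $\X^\sigma\subset\R^5$. All our results apply to this set too.

\emph{Step 2: the parameter.} If $a=(t,1,2)$, we may assume that $t>t^\sigma$, by exchanging $\X$ and $\X^\sigma$. On $W_2$ the positive semidefinite form $-\widetilde D^\sigma$ equals $(t^\sigma-t)K_1I$. So $K_1=2/((t-1)(t-2))$ is negative. Then $K_1\leq-8$, contrary to Lemma~\ref{trace}.

Hence $a=(k-1,k+1,2k)$ and $(K_1,K_2,K_3)=(k,-k,1)$. Put $Y:=I-A_3$ and $S:=A_1-A_2$, so that $-\widetilde D=k\widetilde Y+\widetilde S$. On $W_2$ the form $-\widetilde D^\sigma$ equals $2(k^\sigma-k)I$. If $k^\sigma>0$, this gives $k^\sigma>k$, and by symmetry $k>k^\sigma$. So every other conjugate of $k$ is negative. The set $\X^\sigma$ has parameter $k':=-k^\sigma>1$, with $A_1$ and $A_2$ exchanged. The same conclusion for $k'$ shows that $k$ is quadratic.

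Now $(k+k')\widetilde Y=(k\widetilde Y+\widetilde S)+(k'\widetilde Y-\widetilde S)$ is positive semidefinite with kernel $V$. So $2(J-Y)$ is the distance matrix of a set $\mathcal{Y}$ of dimension $9$ or $10$. Its distances are $2$ on the edges of $A_1+A_2$, and $4$ on the edges of $A_3$.

The graph $A_1+A_2$ has a connected component $\X_0$ with at least $24$ vertices. Indeed, otherwise $\X$ splits into two parts of at least two points each, with all cross distances equal. Their affine hulls are orthogonal, so $25\leq\max(16+4,12+7)$ by Table~\ref{tab}.

\emph{Step 3: $\omega:=(k-1)/2$ is an algebraic integer.} We have $D/2=\omega(J-Y)+A_2+A_3$. If $\omega$ has negative valuation at a prime above $p$, then $(J-Y)^\circ$ has rank at most $5$ modulo $p$. For $p=2$ this contradicts Lemma~\ref{modtwo}, since the differences of the points of $\mathcal{Y}$ corresponding to $\X_0$ generate a root lattice. For odd $p$ we apply Lemma~\ref{schlafli}. If $A_3$ is induced in the Schl\"afli graph, whose eigenvalue $4$ has multiplicity $6$, then $\widetilde Y$ is not positive semidefinite. If $A_3$ is induced in the complement, then $\rank\widetilde Y\leq6$. Both are impossible.

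\emph{Step 4: $k=\sqrt5$.} Put $\omega':=(k'-1)/2=-1-\omega^\sigma$, and assume by symmetry that $\omega\geq\omega'>0$. Lemma~\ref{trace} gives $\omega<2.06$. The number $j:=\omega-\omega'$ is an integer, and $\omega^2+(1-j)\omega\in\Z$. There is no solution with $j=2$. The solutions with $j=1$ are $\omega=\sqrt2,\sqrt3$, and those with $j=0$ have $\omega(\omega+1)\in\{1,3,4,5\}$. The distances are proportional to $\omega,\omega+1,2\omega+1$, so Lemma~\ref{three} excludes $\omega=\sqrt3$ and $\omega(\omega+1)=3$.

Let $\omega=\sqrt2$. Then $\X^\sigma$ can be scaled to have distances $1$, $b:=2+\sqrt2$, and $c:=3+\sqrt2$. Let $v$ be the average degree of its unit distance graph. Averaging $(|x-y|^2-b)(|x-y|^2-c)$ and using \eqref{variance}, we get
\[bc+v(b-1)(c-1)\geq25\big(bc-5(b+c)^2/24\big),\]
so $v>5.1$. On the other hand $c>4$, so two unit edges at a point form an angle of $60^\circ$ or $135^\circ$. These edges fall into two groups, of sizes $r,s\geq0$, with angles $60^\circ$ within a group and $135^\circ$ between the groups. Their Gram matrix is singular only if $(r-1)(s-1)=2$, in which case $r+s=5$. So every degree is at most $5$, a contradiction.

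Let $\omega(\omega+1)\in\{4,5\}$, so that $k=k'$ and $k^2\in\{17,21\}$. The form $S$ equals $-2kI$ on $W_2$, and $2kI$ on the corresponding space of $\X^\sigma$. Hence $32k^2\leq\tr S^2=25(24-v_3)$, which gives $k^2=17$ and $v_3\leq2.24$. By symmetry assume that $v_2\geq v_1$. Then the mean distance is at least $24k/25$, so by \eqref{variance} the variance exceeds $3.13$. But the mean of $(|x-y|^2-k)^2$ is $(41+16v_3)/25<3.08$.

\emph{Step 5: the golden ratio.} We can now scale the distances to $1,\varphi^2,1+\varphi^2$, where $\varphi=(1+\sqrt5)/2$. Let $\Lambda$ be the $\Z[\varphi]$-module generated by $\X_0-\X_0$. It spans $\R^5$, and it is generated by unit vectors, because $\varphi$ is a unit. Its norm form takes values in $\Z[\varphi]$ and is totally positive. So its unit vectors form a finite root system of rank $5$, in which twice any inner product lies in $\Z[\varphi]$. By the classification of finite reflection groups, this system is reducible or of type $\rA_5$ or $\rD_5$.

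In the irreducible case $\Lambda=Q\oplus\varphi Q$, where $Q$ is an ordinary root lattice scaled to have unit roots. For $y,z\in Q$ and $m:=2\ip{y,z}$ we have $|y+\varphi z|^2=(|y|^2-m)+(|z|^2+m)\varphi^2$. If this is one of our distances, then $|y|^2,|z|^2\in\{0,1\}$ and $m=0$. Write the points of $\X_0$ as $y+\varphi z$. Then the points $y$ form a regular simplex, as do the points $z$, and $y_1-y\perp z_1-z$ for any two points of $\X_0$. Each simplex has at most $6$ vertices, so some $y$ occurs with at least four points $z$. Every $y_1-y$ is orthogonal to the affine hull of these four points. So there are at most three points $y$, and $|\X_0|\leq18$.

In the reducible case $\Lambda$ is an orthogonal sum, with summands of dimensions $(d_1,d_2)=(4,1)$ or $(3,2)$. For totally positive elements the field norm satisfies $N(\xi+\eta)\geq(\sqrt{N\xi}+\sqrt{N\eta})^2$. Hence $1$ and $\varphi^2$ are not sums of two totally positive integers, and $1+\varphi^2$ is such a sum only in the obvious way. So the projections $\X_1,\X_2$ of $\X_0$ have distances among $1,\varphi^2,1+\varphi^2$, and points adjacent in $A_1+A_2$ share one projection. Regard $\X_0$ as the edge set of a bipartite graph on $\X_1\sqcup\X_2$; this graph is connected.

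The rational functions $f$ on $\X_0$ which sum to zero at each vertex form a space of dimension $|\X_0|-|\X_1|-|\X_2|+1$. They lie in $W_1$, and, being rational, in $V$. The two diagonal blocks of $\mu_f$ vanish, so by Lemma~\ref{pencil} the dimension is at most $d_1d_2$. For $(4,1)$ this gives $|\X_0|\leq16+4-1+4=23$. For $(3,2)$ we have $|\X_2|\leq6$, since neither of the two planar $7$-point $3$-distance sets has our distance ratios. So $|\X_0|\leq12+6-1+6=23$. In every case this contradicts $|\X_0|\geq24$.
\end{proof}

\subsection{Results}
\begin{theorem}\label{main}
The largest $3$-distance sets in $\R^5$, $\R^6$, and $\R^7$ have $24$, $40$, and $65$ points, respectively. In $\R^6$ and $\R^7$ the squared distances of every maximum set are in the ratio $1:2:3$.
\end{theorem}
\begin{proof}
Let a $3$-distance set have at least $n=25,40,65$ points, respectively. As $n>g_2(d)$, all three distances occur in any $n$-point subset. By Propositions~\ref{irrational} and~\ref{rational} they are in the ratio $1:2:3$, so Theorem~\ref{lattice} gives the upper bounds. Lemma~\ref{lower} shows that they are attained.
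\end{proof}

\begin{rem}
Theorem~\ref{main} lowers the upper bounds for spherical $3$-distance sets in these dimensions from $39$, $56$, $84$ to $24$, $40$, $65$. In $\R^7$ the half-cube is spherical, so the spherical maximum is $64$ or $65$. In particular, the $84$-point set proposed in the preprint version of \cite{LY} does not exist.
\end{rem}

Compression does not preserve the isometry type of a set, and we have not classified the extremal configurations. For $d=5$ a classification would also require extending the arguments of this section from $25$ points to $24$.

\end{document}
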